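\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\widetilde{e}}
\newcommand{\lae}{\overleftarrow{e}}
\newcommand{\rae}{\overrightarrow{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tutte}{T}

\title{Slicing Cosmological Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B20, 05A15 (primary), 05C31, 52B05 (secondary)}
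\keywords{Cosmological polytopes, Ehrhart theory, deletion-contraction,
Tutte polynomials, unimodular triangulations}

\begin{document}

\begin{abstract}
The cosmological polytope of a graph is a lattice polytope that encodes the
contribution of a Feynman diagram to a cosmological wavefunction. Benjes, Ferry
and Schr\"oter enumerated the maximal simplices in its good triangulations.
Through a half-open decomposition they then showed that its $h^*$-polynomial is a
specialization of the Tutte polynomial. We give short, self-contained proofs of
both theorems, in the opposite order. Slicing the cone over the polytope along one
edge coordinate yields a deletion-contraction recurrence directly, with no
triangulation. The enumeration of the simplices then follows by comparing volumes.
It holds for every lattice triangulation that contains the standard simplex,
whether regular or not.
\end{abstract}

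\maketitle

\section{Introduction}
\noindent
Many counting problems on graphs are solved by deleting and contracting an edge.
For some polytopes built from a graph, graphical zonotopes for instance, these two
operations can be seen in the geometry, as a section and a projection. In this
article we show that the same is true for the cosmological polytope $\cC_G$ of a
graph $G$. Arkani-Hamed, Benincasa and Postnikov \cite{ABP} defined this polytope
in their work on the wavefunction of the universe. Its faces were described by
K\"uhne and Monin \cite{KM}, and recently in terms of order polytopes by Forcey
and Glew \cite{FG}. Juhnke, Solus and Venturello \cite{JSV} obtained unimodular
triangulations from a Gr\"obner basis, and they asked for the volume and the
$h^*$-polynomial of $\cC_G$. Bruckamp, Goltermann, Juhnke, Landin and Solus
\cite{BGJLS} answered this for multitrees and multicycles and conjectured a
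formula for all graphs.

The general case is due to Benjes, Ferry and Schr\"oter \cite{BFS}, and theirs is
the only earlier proof that we know. Building on the unimodularity theorem of
\cite{JSV}, they classify the maximal simplices of a good triangulation, first for
forests and then for all graphs. Next they orient the dual graph of the
triangulation along so-called anchored paths, prove that this orientation is
acyclic, and derive a half-open decomposition. This gives the $h^*$-polynomial,
and a deletion-contraction recurrence appears at the end as a consequence.

Here the recurrence comes first. In Section~\ref{sec:slices} we cut the cone over
$\cC_G$ by the hyperplanes on which the coordinate of an edge $f$ is constant.
Each slice is the cone of $G\setminus f$, either translated or swept along a
segment, and projecting along that segment gives the cone of $G/f$. In
Section~\ref{sec:hstar} we add up the slices. This proves
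Theorem~\ref{thm:hstar}, which expresses the $h^*$-polynomial through the forests
and the Tutte polynomial of $G$ as in \cite[Theorems~4.1 and~4.3]{BFS}.

In Section~\ref{sec:triang} we turn to triangulations. One explicit point shows
that a maximal simplex is determined by its squiggly and double edges, and the
volume of $\cC_G$ shows that all candidates occur. The result is
Theorem~\ref{thm:main}, which contains the enumeration \cite[Theorem~2.10]{BFS}
and the unimodularity of good triangulations, and does not assume regularity. The
formula conjectured in \cite{BGJLS} follows as Corollary~\ref{cor:statistic}.
These proofs use no Gr\"obner bases, dual graphs or half-open decompositions, and
they rely on no earlier result about cosmological polytopes.

Several of the ideas have precedents. Counting the lattice points gained by adding
a segment is the classical way to treat zonotopes; see \cite{Shephard,Stanley,DM},
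and see \cite{Stapledon} for a related formula for Lawrence polytopes. The
hyperplane $x_f=0$ plays a key role in \cite[Lemma~2.4]{BFS}, and the factor $1+z$
in the recurrence was obtained from a bipyramid over this section in
\cite[Section~3.2]{BGJLS}. Decorated graphs come from \cite{JSV}. Our
Lemma~\ref{lem:basis} collects observations made for good triangulations in
\cite[Section~2]{BFS}, and the perturbation in Lemma~\ref{lem:unique} is a variant
of the point used in \cite[Lemma~3.6]{BFS}. What we add is the direct proof of the
recurrence and the volume argument that replaces the construction of the
simplices.

\section{A decomposition into slices}\label{sec:slices}
\noindent
In this section we fix our notation, describe the slices of the cone over a
cosmological polytope, and count their lattice points. Throughout, $G=(V,E)$ is a
graph with $n\geq1$ nodes and $m$ edges. It may have loops, parallel edges and
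isolated nodes. We write $e_u$ and $e_f$ for the unit vectors of
$\RR^{V}\times\RR^{E}\cong\RR^{n+m}$.

\begin{definition}
Order the two ends $u,v$ of each edge $f$ arbitrarily, and put $a_f=e_u-e_v$ and
\[
  \te_f=e_u+e_v-e_f,\qquad \lae_f=e_f+a_f,\qquad \rae_f=e_f-a_f .
\]
Let $A_f=\{e_f,\te_f,\lae_f,\rae_f\}$ and
$A_G=\{e_u\mid u\in V\}\cup\bigcup_{f\in E}A_f$. The \emph{cosmological polytope}
of $G$ is $\cC_G=\conv A_G$. We denote by $K_G$ the cone spanned by $A_G$.
\end{definition}

For a loop we have $a_f=0$, and $A_f$ has only two elements. The points of $A_f$
are the only points of $A_G$ with a nonzero $f$-coordinate. They satisfy
\begin{equation}\label{eq:relations}
  \te_f+\lae_f=2e_u,\quad \te_f+\rae_f=2e_v,\quad
  \te_f+e_f=e_u+e_v,\quad \lae_f+\rae_f=2e_f .
\end{equation}

Let $\deg x$ be the sum of the coordinates of $x$. The polytope $\cC_G$ lies in
the hyperplane $\deg x=1$ and contains the \emph{standard simplex} $\Delta$, whose
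vertices are the unit vectors. So it has dimension $n+m-1$. For a subset $X$ of
$K_G$, or of a translate of $K_G$, we write
\[
  L(X)\ =\sum_{x\in X\cap\ZZ^{n+m}}z^{\deg x}.
\]
Then $L(K_G)$ is the Ehrhart series of $\cC_G$, and the \emph{$h^*$-polynomial} is
\[
  h^*(\cC_G;z)\ =\ (1-z)^{n+m}\,L(K_G).
\]
The only fact we need from Ehrhart theory is that $h^*(\cC_G;1)$ is the normalized
volume of $\cC_G$; see \cite[Chapter~3]{BR}. In this normalization a simplex whose
vertices form a basis of $\ZZ^{n+m}$ has volume one, and such a simplex is called
\emph{unimodular}.

Now fix an edge $f$ with ends $u,v$, and regard $K=K_{G\setminus f}$ as a cone in
the hyperplane $x_f=0$.

\begin{lemma}\label{lem:slices}
For every $t\geq0$ we have
\begin{align*}
  K_G\cap\{x_f=-t\}\ &=\ K+t\,\te_f,\\
  K_G\cap\{x_f=t\}\ &=\ K+t\,e_f+[-t,t]\,a_f .
\end{align*}
\end{lemma}
\begin{proof}
Since $e_f$ is the midpoint of $\lae_f$ and $\rae_f$, the cone $K_G$ consists of
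the points
\[
  x=y+\alpha\,\te_f+\beta\,\lae_f+\gamma\,\rae_f
  \qquad\text{with } y\in K \text{ and } \alpha,\beta,\gamma\geq0 .
\]
As $\te_f+\lae_f=2e_u$ lies in $K$, we may lower $\alpha$ and $\beta$ by their
minimum and absorb the difference into $y$. We then do the same with $\alpha$ and
$\gamma$, using $\te_f+\rae_f=2e_v$. Afterwards $\beta=\gamma=0$ or $\alpha=0$. In
the first case $x=y+t\,\te_f$ with $t=\alpha=-x_f$. In the second case
$x=y+t\,e_f+(\beta-\gamma)a_f$ with $t=\beta+\gamma=x_f$, and $\beta-\gamma$ can
be any number in $[-t,t]$.
\end{proof}

The contraction of $f$ enters when we count the points gained by adding the
segment.

\begin{lemma}\label{lem:sweep}
If $f$ is not a loop and $t\geq0$ is an integer, then
\[
  L\bigl(K+[-t,t]\,a_f\bigr)\ =\ L(K_{G\setminus f})+2t\,L(K_{G/f}).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the linear map from the hyperplane $x_f=0$ to the ambient space of
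$K_{G/f}$ that replaces the coordinates $x_u$ and $x_v$ by their sum. It preserves
degrees and has kernel $\RR a_f$. It maps $A_{G\setminus f}$ onto $A_{G/f}$, where
edges parallel to $f$ become loops, so $\pi(K)=K_{G/f}$. It also maps the lattice
onto the lattice. Hence the fiber over a lattice point $y$ is a line $x+\RR a_f$
with $x$ integral, and the lattice points on this line are $x+\ZZ a_f$. They all
have degree $\deg y$.

We compare $K$ and $K+[-t,t]a_f$ fiber by fiber. If $y\notin K_{G/f}$, the line
misses both sets. If $y\in K_{G/f}$, it meets $K$ in a nonempty segment
$x+[\alpha,\beta]a_f$, and it meets $K+[-t,t]a_f$ in $x+[\alpha-t,\beta+t]a_f$.
For all real $\alpha\leq\beta$, the interval $[\alpha-t,\beta+t]$ contains exactly
$2t$ more integers than $[\alpha,\beta]$. So every lattice point $y$ of $K_{G/f}$
contributes $2t\,z^{\deg y}$ to the difference of the two series.
\end{proof}

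\section{$h^*$-polynomials of cosmological polytopes}\label{sec:hstar}
\noindent
In this section we sum over the slices and solve the resulting recurrence.

\begin{proposition}\label{prop:recurrence}
If the edge $f$ is not a loop, then
\[
  h^*(\cC_G;z)\ =\ (1+z)\,h^*(\cC_{G\setminus f};z)+2z\,h^*(\cC_{G/f};z).
\]
If $f$ is a loop, the same holds without the second summand.
\end{proposition}
\begin{proof}
Sort the lattice points of $K_G$ by their $f$-coordinate. Both $\te_f$ and $e_f$
are lattice points of degree one. So if $f$ is not a loop, Lemmas~\ref{lem:slices}
and~\ref{lem:sweep} give
\begin{align*}
  L(K_G)\ &=\ \sum_{t\in\ZZ}z^{|t|}\,L(K_{G\setminus f})
            +\sum_{t\geq1}2t\,z^t\,L(K_{G/f})\\
          &=\ \frac{1+z}{1-z}\,L(K_{G\setminus f})
            +\frac{2z}{(1-z)^2}\,L(K_{G/f}).
\end{align*}
If $f$ is a loop, then $a_f=0$, every slice is a translate of $K_{G\setminus f}$,
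and only the first summand occurs. Now multiply by $(1-z)^{n+m}$. Nodes and edges
together number $n+m-1$ in $G\setminus f$ and $n+m-2$ in $G/f$, so the claim
follows.
\end{proof}

\begin{example}
A graph without edges has $h^*=1$. Hence a loop gives $1+z$, a single edge gives
$1+3z$, and a path with two edges gives $(1+3z)^2$. Two parallel edges give
$(1+z)(1+3z)+2z(1+z)=(1+z)(1+5z)$. For the triangle we obtain
\[
  (1+z)(1+3z)^2+2z(1+z)(1+5z)\ =\ (1+z)(1+8z+19z^2).
\]
\end{example}

Let $c(H)$ be the number of components of the graph $(V,H)$, and let $r=n-c(E)$ be
the rank of $G$. The \emph{Tutte polynomial} of $G$ is
\[
  \Tutte_G(x,y)\ =\ \sum_{H\subseteq E}(x-1)^{c(H)-c(E)}(y-1)^{c(H)+|H|-n}.
\]
A set of edges is \emph{acyclic} if it contains no cycle. Loops and pairs of
parallel edges count as cycles.

\begin{theorem}\label{thm:hstar}
For every graph $G$ with $m$ edges and rank $r$,
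\begin{align*}
  h^*(\cC_G;z)\ &=\sum_{H\subseteq E\text{ acyclic}}(2z)^{|H|}(1+z)^{m-|H|}\\
  &=\ (1+z)^{m-r}(2z)^r\,\Tutte_G\Bigl(\frac{1+3z}{2z},1\Bigr).
\end{align*}
\end{theorem}
\begin{proof}
If $m=0$, then $K_G=\RR^n_{\geq0}$ and both sides of the first equation are $1$.
Otherwise pick an edge $f$. The acyclic sets that avoid $f$ are the acyclic sets
of $G\setminus f$. If $f$ is a loop, there are no others. If it is not, the others
are the sets $H\cup\{f\}$ with $H$ acyclic in $G/f$. So the sum obeys the
recurrence of Proposition~\ref{prop:recurrence}, and the first equation follows by
induction on $m$.

A set $H$ is acyclic exactly when $c(H)+|H|=n$. Therefore
$\Tutte_G(x,1)=\sum_{H\text{ acyclic}}(x-1)^{r-|H|}$, and substituting
$x-1=\frac{1+z}{2z}$ gives the second equation.
\end{proof}

\begin{corollary}\label{cor:volume}
The normalized volume of $\cC_G$ is $2^m\Tutte_G(2,1)$, that is, $2^m$ times the
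number of acyclic edge sets. The lattice points of $\cC_G$ are the points of
$A_G$.
\end{corollary}
\begin{proof}
For the volume, set $z=1$. If $m'$ edges are not loops, the linear coefficient of
$h^*(\cC_G;z)$ is $m+2m'$. So the linear coefficient of $L(K_G)$, which counts the
lattice points of $\cC_G$, is $n+2m+2m'=|A_G|$.
\end{proof}

\section{Good triangulations}\label{sec:triang}
\noindent
In this section we use the volume to enumerate the maximal simplices of a
triangulation. Following \cite{BFS}, a triangulation of $\cC_G$ is called
\emph{good} if it is regular, uses all lattice points, and has the standard
simplex $\Delta$ as a cell. We need only the last condition. So let $\cT$ be any
triangulation of $\cC_G$ whose vertices are lattice points and which has $\Delta$
as a cell. We identify a simplex with its set of vertices. By
Corollary~\ref{cor:volume} a maximal simplex is a subset of $A_G$, and it is a
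basis of $\RR^{n+m}$.

\begin{definition}
Let $S\in\cT$ be maximal. A node $u$ is \emph{selected} if $e_u\in S$. An edge $f$
is \emph{squiggly} if $\te_f\in S$. It is \emph{double} if $S$ contains $e_f$ and
a point $d_f\in\{\lae_f,\rae_f\}$ different from $e_f$, and we call $d_f$ its
\emph{orientation}. The \emph{pattern} of $S$ consists of the set $Q$ of squiggly
edges, the set $D$ of double edges, and the orientations $d_f$ for $f\in D$.
\end{definition}

\begin{lemma}\label{lem:basis}
Let $S\in\cT$ be maximal.
\begin{enumerate}[(i)]
\item If $f$ is double, then $S\cap A_f=\{e_f,d_f\}$. Otherwise $S\cap A_f$ is a
single point $p_f$. In particular, $Q$ and $D$ are disjoint.
\item The set $D$ is acyclic. The component of a node $u$ in $(V,D)$ contains
exactly one selected node $\rho(u)$, and $e_u-e_{\rho(u)}$ is a signed sum of
vectors $d_f-e_f$ with $f\in D$.
\item The simplex $S$ is unimodular.
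\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $S\cap A_f$ is nonempty because $S$ spans $\RR^{n+m}$. Consider two
distinct points of $A_f$ that do not form one of the pairs $\{e_f,\lae_f\}$ and
$\{e_f,\rae_f\}$. By \eqref{eq:relations} their midpoint lies in $\Delta$. If both
were in $S$, the face $\conv S\cap\Delta$ of $\conv S$ would contain their
midpoint, and hence both points. This is impossible, since at least one of them
has a negative coordinate.

(ii) Let $R$ be the set of selected nodes. By (i) we have $n+m=|S|=|R|+m+|D|$, so
$|R|=n-|D|$. The vectors $e_u$ for $u\in R$ and $d_f-e_f=\pm a_f$ for $f\in D$ are
linearly independent, because $S$ is. A suitably signed sum of the $a_f$ along a
path from $u$ to $u'$ equals $e_u-e_{u'}$, and along a cycle it equals $0$. So $D$
is acyclic, and no component of $(V,D)$ contains two selected nodes. There are
$n-|D|=|R|$ components, so each contains exactly one. The signed sum is the one
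along the path from $u$ to $\rho(u)$.

(iii) By (ii) the group generated by $S$ contains $\ZZ^V$. By (i) it contains a
point of each $A_f$, and such a point lies in $\pm e_f+\ZZ^V$. So the group is
$\ZZ^{n+m}$.
\end{proof}

The next step is to find an interior point of $S$ that depends only on the
pattern.

\begin{lemma}\label{lem:unique}
Distinct maximal simplices of $\cT$ have distinct patterns.
\end{lemma}
\begin{proof}
Given a pattern, let $F=\{\te_f\mid f\in Q\}\cup\{e_f,d_f\mid f\in D\}$ and
$N=E\setminus(Q\cup D)$. For $\eps>0$ put
\[
  w\ =\ \sum_{p\in F}p\ +\ \eps\sum_{u\in V}e_u\ +\ \eps^2\sum_{f\in N}e_f .
\]
Let $S$ be any maximal simplex with this pattern. It consists of the set $F$, the
points $p_f$ for $f\in N$, and the points $e_v$ for the selected nodes $v$. For
$f\in N$ the difference $e_f-p_f$ lies in $\RR^V$. Hence
\[
  w\ =\ \sum_{p\in F}p\ +\ \sum_{u\in V}\bigl(\eps+O(\eps^2)\bigr)e_u
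     \ +\ \eps^2\sum_{f\in N}p_f .
\]
By Lemma~\ref{lem:basis}(ii), each $e_u$ equals $e_{\rho(u)}$ plus a linear
combination of points of $F$. So the coordinates of $w$ in the basis $S$ are
\[
  1+O(\eps)\ \text{ at } p\in F,\qquad
  |\rho^{-1}(v)|\,\eps+O(\eps^2)\ \text{ at } e_v,\qquad
  \eps^2\ \text{ at } p_f .
\]
For small $\eps$ they are all positive, and so $w/\deg w$ lies in the relative
interior of $\conv S$. Two maximal simplices with the same pattern therefore share
an interior point, and they coincide.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cT$ be a lattice triangulation of $\cC_G$ that has the standard simplex as a
cell, for example a good triangulation. Then $\cT$ is unimodular. Given an acyclic
set $D\subseteq E$, an orientation of each edge in $D$, and a set
$Q\subseteq E\setminus D$, exactly one maximal simplex of $\cT$ has these oriented
double edges and these squiggly edges. Every maximal simplex arises in this way.
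\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:basis} and~\ref{lem:unique}, the triangulation is unimodular,
and taking patterns maps its maximal simplices injectively to the choices listed
in the statement. Each acyclic set $D$ gives $2^{|D|}\cdot2^{m-|D|}=2^m$ choices.
By Corollary~\ref{cor:volume}, the total number of choices is thus the normalized
volume of $\cC_G$. As $\cT$ is unimodular, this is also the number of maximal
simplices. So the map is a bijection.
\end{proof}

We obtain the formula that was conjectured in \cite{BGJLS} and proved for good
triangulations in \cite[Corollary~3.9]{BFS}.

\begin{corollary}\label{cor:statistic}
Let $\cT$ be as in Theorem~\ref{thm:main}, and let $k(S)$ be the number of edges
that are squiggly or double in $S$. Then
\[
  h^*(\cC_G;z)\ =\sum_{S\in\cT\text{ maximal}}z^{k(S)} .
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the simplices whose double edges form a given acyclic
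set $D$ contribute $(2z)^{|D|}(1+z)^{m-|D|}$. Now apply Theorem~\ref{thm:hstar}.
\end{proof}

\begin{remark}
We did not need a half-open decomposition, but Lemma~\ref{lem:basis} supplies one,
from the viewpoint suggested in \cite[Remark~3.8]{BFS}. Expand
$q=\sum_{u\in V}e_u+\eps\sum_{f\in E}e_f$ in the basis $S$, for small $\eps>0$.
The coordinate at a selected node $v$ is $|\rho^{-1}(v)|+O(\eps)$. The coordinate
at $p_f$ is $-\eps$ if $f$ is squiggly and $\eps$ otherwise. For a double edge
$f$, let $b\geq1$ be the number of nodes $u$ whose path to $\rho(u)$ uses $f$. All
these paths cross $f$ in the same direction, so the coordinates at $e_f$ and $d_f$
are $b+O(\eps)$ and $-b+O(\eps)$ in some order. Thus no coordinate vanishes, and
exactly $k(S)$ facets of $S$ are visible from $q/\deg q$. Removing from every
maximal simplex the facets visible from a generic point partitions the polytope
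\cite[Lemma~5.3.4]{BS}. So we get a half-open decomposition in which $S$ loses one
facet for each squiggly or double edge.
\end{remark}

\end{document}
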